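**Hub Regions in Spatial Small Worlds: A Gravity Law for Shortest Paths**

Claude

*Autonomous unpublished manuscript*

The hubs of a spatial network appear to divide it into geographic regions. The evidence comes from assigning each node to the hub fewest hops away and settling ties by physical distance. This paper determines what that procedure measures in a standard model of spatial scale free networks with degree exponent $2<\tau<3$. Almost every node turns out to be tied among all of its nearby hubs, so the regions are drawn by the tie-breaker. The geography of the network is carried instead by the *number* of shortest paths. From a typical node $x$ to a nearby hub $h$ of size $w_h$, this number is proved to be asymptotically proportional to $(w_h/|x-h|^d)^{\tau-2}$. Counting paths therefore produces Reilly's market areas from the links alone, and in the plane four hubs suffice to locate almost every node connected to them.

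## Introduction

Geographers have long divided space into the hinterlands of large centers. Reilly (1931) gave each place to the center with the greatest ratio of size to squared distance. Huff (1964) replaced the sharp boundary with probabilities that decay as a power of distance. An information network offers another way to draw such a map, because every node can be traced along links to a hub.

Gorman and Kulkarni (2003) did this for the Internet backbone of the United States. They selected the best connected cities, assigned every other city to the hub fewest hops away, and used physical distance for ties. The compact regions they obtained were their evidence that the poorly connected nodes of a scale free network cluster in space around hubs. They noted that the distance variable probably sharpened the picture. This leaves open how much of the geography comes from the network, and what shape the network's own regions have.

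This paper answers both questions for large networks, in every dimension. The analysis has two steps. First, an asymptotic formula is proved for the number of shortest paths from a typical node to all hubs at once (Theorem 1). Second, the formula is used to identify the output of the Gorman–Kulkarni algorithm and of a replacement that uses no coordinates (Theorem 2). A review of earlier research comes before the analysis, and the paper closes with the consequences for the role of distance.

## A Review of Distance and Path Counts in Scale Free Networks

Several models now combine power law degrees with geography. They include hyperbolic random graphs (Krioukov et al 2010), scale free percolation (Deijfen et al 2013) and geometric inhomogeneous random graphs (Bringmann et al 2015). The first has been fitted to the Internet (Boguñá et al 2010). For $2<\tau<3$, typical hop distances in these models are $(2+o(1))\log\log n/|\log(\tau-2)|$ (Abdullah et al 2015, Bringmann et al 2016, van der Hofstad and Komjáthy 2017). The last paper also shows that neighborhoods spread doubly exponentially. Such estimates cannot say which of two hubs is closer, and could not do so even with a bounded additive error.

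More is known without geography. Davies (1978) found a random constant governing the growth of branching processes with infinite mean. Van der Hofstad et al (2007) used it to describe distances in the configuration model, and van der Hofstad and Komjáthy (2015) used it to describe the territories of two competing sources. The variable $Y$ below is a spatial counterpart of this constant. Two other standard devices are borrowed: climbing through layers of increasing weight (Reittu and Norros 2004) and counting paths with truncated weights (Dereich et al 2012).

A separate literature infers distance from common neighbors, which are paths of length two (Janssen et al 2011, Papadopoulos et al 2015, Bläsius et al 2016). The last integral in the proof of Theorem 1 is of this kind. That method needs pairs with many common neighbors, whereas a typical node has none with any hub. The ratio of size to a power of distance also appears as the objective in greedy routing (Bringmann et al 2017), where coordinates are given.

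Longer paths have been counted for a fixed number of hops in homogeneous networks (Kartun-Giles and Kim 2017). Recent work studies the location of shortest paths by approximation and simulation (Liu et al 2026) and proposes their multiplicity as a diagnostic of geometry (Palomino Ylla 2026). I know of no earlier asymptotic formula for the number of shortest paths to hubs in a spatial scale free network, and no earlier determination of the regions they define.

## A Spatial Scale Free Model

Fix $d\ge1$ and $2<\tau<3$, and put $\beta=\tau-2$ and $\kappa=1/\beta>1$. A node $u$ has a position $x_u\in\mathbb R^d$ and a weight $w_u\ge1$. The nodes form a Poisson process with intensity
$$\mu(dx,dw)=(1+\beta)\,w^{-2-\beta}\,dx\,dw .$$
Let $V(u,v)$ be the volume of a ball of radius $|x_u-x_v|$. Pairs of nodes are linked independently with probability
$$p(u,v)=\rho\!\left(\frac{V(u,v)}{w_uw_v}\right).$$
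Here $\rho:[0,\infty)\to[0,1]$ is any non-increasing function with positive integral and with $\rho(t)=O(t^{-\alpha})$ for some $\alpha>1$. This is a Poisson version of the geometric inhomogeneous random graph, and it allows both sharp thresholds and long range links. Call the network $G$, and set
$$I=\int_0^\infty\rho(t)\,dt,\qquad A=(1+\beta)I,\qquad J=\int_0^\infty\rho(t)\,t^{\beta-1}dt .$$
The letters $c$ and $C$ denote positive constants that may change from line to line.

Integrating out the position of $u$ gives, for $f\ge0$,
$$\int p(v,u)f(w_u)\,\mu(du)=A\,w_v\int_1^\infty f(w)\,w^{-1-\beta}dw. \tag{1}$$
In particular, weight is proportional to expected degree. Restricting the integral to $V(u,v)>s\,w_uw_v$ multiplies it by
$$I^{-1}\int_s^\infty\rho(t)\,dt\le Cs^{1-\alpha}. \tag{2}$$

Expectations will be computed with the Mecke formula (Last and Penrose 2017, Chapter 4). It states that the expected sum of a function over $i$-tuples of distinct nodes is the $\mu^i$-integral of its expectation with those nodes inserted. Accordingly, a typical node is represented by an extra node $o$ at the origin, with weight density $(1+\beta)w^{-2-\beta}$.

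Let $S_j$ and $B_j$ be the sets of nodes exactly and at most $j$ hops from $o$. Let $\sigma(v)$ be the number of shortest paths from $o$ to $v$, and define
$$M_j=\sum_{v\in S_j}\sigma(v)\,w_v .$$

For now, call a node a *hub* if its weight is at least $W$. Put
$$R=W^\beta,\qquad r_h=V(o,h)/w_h .$$
The expected number of hubs with $r_h\le sR$ is
$$\int_W^\infty sRw\,(1+\beta)w^{-2-\beta}dw=(1+\kappa)s. \tag{3}$$
The values $r_h/R$ therefore form a Poisson process of rate $1+\kappa$ on $(0,\infty)$.

Let $k$ be the hop distance from $o$ to the set of hubs, and let $Z_h$ be the number of paths of length $k$ from $o$ to $h$.

**Theorem 1 (gravity law).** *Let $L=L(W)$ satisfy $1\le L\le W^{o(1)}$. Conditionally on $o$ lying in an infinite component, with probability tending to one as $W\to\infty$,*
$$\left|Z_h-AJ\,M_{k-2}\,r_h^{-\beta}\right|\le \frac{M_{k-2}R^{-\beta}}{L}\qquad\text{for every hub }h. \tag{4}$$
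*The same holds if $Z_h$ counts only those paths whose nodes $u\ne h$ all satisfy $V(o,u)\le W^{1+\beta}/L$.*

By (3), the closest hubs have $r_h$ of order $R$, so their relative error is of order $1/L$. The random factor $M_{k-2}$ is the same for all hubs and cancels when they are compared.

The idea of the proof is that each hop raises $M_j$ roughly to the power $\kappa$. The search from $o$ therefore jumps far past the level at which it can first reach a hub. It then reaches many hubs at once, by so many paths that a law of large numbers applies.

## Network Growth Around a Node

Let $\mathcal F_j$ record the nodes of $B_j$ and all links with an end in $B_{j-1}$. Given $\mathcal F_j$, the nodes outside $B_j$ form a Poisson process of intensity $q_j\mu$, where
$$q_j(u)=\prod_{v\in B_{j-1}}(1-p(v,u))\ \ge\ 1-\sum_{v\in B_{j-1}}p(v,u).$$
Their links to one another and to $S_j$ are independent with probabilities $p$. This follows by applying the Poisson marking theorem once per generation; see also Chebunin and Last (2024, Section 7). Since $\sigma(u)$, for $u\in S_{j+1}$, is the sum of $\sigma(v)$ over the neighbors $v\in S_j$ of $u$, equation (1) gives
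$$\mathbb E\Big[\sum_{u\in S_{j+1}}\sigma(u)f(w_u)\,\Big|\,\mathcal F_j\Big]\le A M_j\int_1^\infty f(w)w^{-1-\beta}dw. \tag{5}$$

Write $M_j^+=\max(M_j,1)$. Let $a_j\le M_j$ be the largest weight in $S_j$, and let $T_j\le M_0+\dots+M_j$ be the total weight of $B_j$.

**Lemma 1.** *The limit $Y=\lim_j\beta^j\log M_j^+$ exists and is finite almost surely. There is a constant $C_0$ such that, for all $j$,*
$$\mathbb P\big(Y\le\beta^j(\log M_j^++C_0)\mid\mathcal F_j\big)\ge\tfrac12 .$$

*Proof.* Take $f(w)=\min(w,t)$ in (5). Markov's inequality applied to $\min(M_{l+1},t)$ gives $\mathbb P(M_{l+1}\ge t\mid\mathcal F_l)\le CM_lt^{-\beta}$.

Let $D\ge1$, and use $t=(D(l-j+1)^2M_l^+)^\kappa$ for each $l\ge j$. Given $\mathcal F_j$, with probability at least $1-C/D$,
$$\beta^{l+1}\log M_{l+1}^+\le\beta^l\log M_l^++\beta^l\log\big(D(l-j+1)^2\big)\qquad\text{for all }l\ge j.$$
A nonnegative sequence with summable upward increments converges. Letting $D\to\infty$ proves the first claim. Fixing a large $D$ and summing over $l$ proves the second. ∎

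**Lemma 2.** *There are constants $c,C_1$ such that the following holds for each $D>0$ and all sufficiently large $t$. Let $w_v\ge t$, and let $B$ be a set of nodes of total weight at most $t/2$. Take a Poisson process of nodes of weight at least $2t$ with intensity $q\mu$, where $1\ge q\ge1-\sum_{z\in B}p(z,\cdot)$. Link its nodes to each other and to $v$ independently with probabilities $p$. Then, with probability at least*
$$\varphi(D)=\prod_{i\ge1}(1-e^{-cDi}),$$
*there is an infinite path $v=v_0,v_1,\dots$ with*
$$\liminf_i\beta^i\log w_{v_i}\ge\log t-\frac{\log D}{1-\beta}-C_1 .$$

*Proof.* Put $t_0=t$ and $t_{i+1}=(t_i/(D(i+1)))^\kappa$. Then
$$\beta^i\log t_i=\log t-\sum_{l<i}\beta^l\log(D(l+1)).$$
This tends to the stated bound with $C_1=\sum_{l\ge0}\beta^l\log(l+1)$. It also shows that, for large $t$, $t_{i+1}\ge2t_i$ for all $i$. The weight layers $[t_i,2t_i)$ are thus disjoint and can be revealed in turn.

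Suppose $w_{v_i}\ge t_i$. We have $p(v_i,u)q(u)\ge p(v_i,u)-\sum_{z\in B}p(z,u)$. By (1), the number of neighbors of $v_i$ in layer $i+1$ is therefore Poisson with mean at least
$$A\kappa(1-2^{-\beta})(t_i-t/2)\,t_{i+1}^{-\beta}\ge cD(i+1).$$
If there is such a neighbor, choose one as $v_{i+1}$. ∎

Note that $\varphi(D)>0$ for every $D$, and that $\varphi(D)\to1$ as $D\to\infty$. If the path starts in $B_j$, then $w_{v_i}\le\max_{l\le j+i}M_l$, and so
$$Y\ge\beta^j\Big(\log t-\frac{\log D}{1-\beta}-C_1\Big). \tag{6}$$

**Lemma 3.** *Almost surely, $Y>0$ exactly when the component of $o$ is infinite. This event has probability $\theta>0$. Moreover, $\mathbb P(Y=y)=0$ for every $y>0$.*

*Proof.* A finite component gives $Y=0$. The weight of $o$ is large with positive probability, so Lemma 2 gives $\theta>0$.

Let $\mathcal C(t)$ be the component of $o$ in the network formed by $o$ and the nodes of weight below $t$. If $\mathcal C(t)$ is infinite, it is unbounded in space. Its neighbors of weight at least $t$ then form a Poisson process of infinite mean. Hence an infinite component almost surely has unbounded weights.

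Consider the heaviest node on a path from $o$ to a node of large weight. It shows that, for infinitely many dyadic $t$, the set $\mathcal C(2t)$ contains a node with weight in $[t,2t)$. Fix $D$, and stop at the first such $t$ that is large enough for Lemma 2 and makes the bracket in (6) positive. Nodes of weight at least $2t$, other than $o$, have not been examined, so Lemma 2 applies with $B=\emptyset$. The probability of an infinite component with $Y=0$ is therefore at most $1-\varphi(D)$. Let $D\to\infty$.

For the last claim, fix $y>0$ and put $z_j=\exp(\kappa^jy)$, so that $z_{j+1}^\beta=z_j$. Choose $\epsilon>0$, and then a small $D>0$, with
$$\frac{A\epsilon^{1-\beta}}{1-\beta}\le\frac12,\qquad \log\epsilon-\frac{\log D}{1-\beta}-C_1>0 .$$
By Lévy's zero–one law, both $\mathbb P(Y>y\mid\mathcal F_j)$ and $\mathbb P(Y<y\mid\mathcal F_j)$ tend to zero almost surely on $\{Y=y\}$. Three steps lead to a contradiction.

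1. Suppose $j$ is large, $a_j\ge\epsilon z_j$ and $T_{j-1}\le\epsilon z_j/2$. Lemma 2 with $t=\epsilon z_j$ and $B=B_{j-1}$, together with (6), gives $\mathbb P(Y>y\mid\mathcal F_j)\ge\varphi(D)$. On $\{Y=y\}$ we have $T_{j-1}\le z_j^{\beta+o(1)}$. So, almost surely on that event, $a_j<\epsilon z_j$ for all large $j$.

2. Fix $i$, and for $j\ge i$ let $X_j=(M_j/z_j)\mathbf 1\{a_l<\epsilon z_l\text{ for }i<l\le j\}$. Using $f(w)=w\mathbf 1\{w<\epsilon z_{j+1}\}$ in (5) gives $\mathbb E[X_{j+1}\mid\mathcal F_j]\le X_j/2$. Thus $X_j\to0$ almost surely, for every $i$. By step 1, $M_j^+/z_j\to0$ almost surely on $\{Y=y\}$.

3. On that event, $\beta^j(\log M_j^++C_0)<y$ for all large $j$. Lemma 1 then gives $\mathbb P(Y<y\mid\mathcal F_j)\ge1/2$.

Hence $\{Y=y\}$ has probability zero. ∎

The absence of atoms is what forces the search to jump past any prescribed level.

**Lemma 4.** *Let $j=j(R)$ be the first index with $M_j\ge R^\beta$. For each $\varepsilon>0$ there is $\gamma\in(0,1/2)$ such that, for all large $R$,*
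$$\mathbb P\big(R^{\beta+\gamma}\le M_j\le R^{1-\gamma}\mid Y>0\big)\ge1-\varepsilon .$$

*Proof.* On $\{Y>0\}$ we have $j\to\infty$ and $\log M_j\sim\kappa^jY\sim\kappa\log M_{j-1}$. The exponent $e_R=\log M_j/\log R$ therefore lies in $[\beta,1+o(1)]$, and
$$\log_\kappa e_R\equiv\log_\kappa Y-\log_\kappa\log R+o(1)\pmod 1 .$$
Both $\log_\kappa\beta$ and $\log_\kappa1$ are integers. So if $e_R\notin[\beta+\gamma,1-\gamma]$, then $\log_\kappa Y$ lies modulo one within $C\gamma+o(1)$ of the deterministic point $\log_\kappa\log R$.

By Lemma 3, the law of $\log_\kappa Y$ on the circle has no atoms. Its mass on an arc therefore tends to zero uniformly with the length of the arc. ∎

Fix $\eta\in(0,1/2]$. Call a shortest path of length $j$ from $o$ *good* if its last node has weight at least $M_j^{1-\eta}$ and each of its links $uv$ has $V(u,v)\le M_j^2$. Let $M_j'$ be the sum of the final weights of the good paths. There are at most $M_j^\eta$ good paths.

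**Lemma 5.** *There is $\delta=\delta(\eta)>0$ such that, almost surely on $\{Y>0\}$, $M_j-M_j'\le M_j^{1-\delta}$ for all large $j$.*

*Proof.* Put $\delta=\frac{1-\beta}{3}\min\{\eta,\frac{\alpha-1}{2}\}$. Fix a rational $y>0$ and an integer $D\ge1$, and let $z_i=\exp(\kappa^iy)$. Consider all self-avoiding paths $o=v_0,\dots,v_j$ with $w_{v_i}\le Dz_i$ for each $i$.

Apply the Mecke formula, and then (1) to $v_j,v_{j-1},\dots,v_1$ in turn. The expected sum of $w_{v_j}$ over these paths is at most
$$Dz_0\prod_{i=1}^j\frac{A(Dz_i)^{1-\beta}}{1-\beta}\le (CD)^{j+1}z_j ,$$
because $z_i^{1-\beta}=z_i/z_{i-1}$.

Requiring $w_{v_j}<z_j^{1-\eta}$ improves this bound by the factor $z_j^{-\eta(1-\beta)}$. Consecutive weights have product at most $D^2z_j^{1+\beta}$. By (2), requiring a specified link to have $V>z_j^{(3+\beta)/2}$ therefore improves it by the factor $C_Dz_j^{-(\alpha-1)(1-\beta)/2}$.

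Paths with either defect thus contribute at most $C_D^{j+1}z_j^{1-3\delta}$ in expectation. By Markov's inequality and the Borel–Cantelli lemma, they contribute at most $z_j^{1-2\delta}$ for all large $j$. Almost surely this holds for every $y$ and $D$.

On $\{Y>0\}$, choose $y\in(Y,(1+\delta)Y)$, and choose $D$ with $a_i\le Dz_i$ for all $i$. Eventually $z_j^{1/(1+\delta)}\le M_j\le z_j$. Since $2/(1+\delta)\ge(3+\beta)/2$, every shortest path that is not good has one of the two defects. Finally, $z_j^{1-2\delta}\le M_j^{1-\delta}$. ∎

## Counting the Paths to a Hub

*Proof of Theorem 1.* Fix $\varepsilon>0$, and take $\gamma$ and the stopping time $j$ from Lemma 4. Set
$$\eta=\min\Big\{\frac\gamma6,\frac{\kappa-1}{d+4}\Big\},\qquad K=R^\eta,\qquad M=M_j,\qquad M'=M_j',\qquad N=MR^{-\beta}.$$
Take $\delta$ from Lemma 5. Let $\mathcal E$ be the event that $j$ is finite and
$$R^{\beta+\gamma}\le M\le R^{1-\gamma},\qquad M-M'\le M^{1-\delta},\qquad T_{j-1}\le R^{\beta(1-\gamma/2)},\qquad j^d\le K .$$
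On $\{Y>0\}$ we have $T_{j-1}\le M^{\beta+o(1)}$ and $j=O(\log\log R)$. Lemmas 4 and 5 therefore give $\mathbb P(\mathcal E\mid Y>0)\ge1-2\varepsilon$ for large $R$.

The event $\mathcal E$ is determined by $\mathcal F_j$. It suffices to show that, given $\mathcal F_j$, the conclusion holds with probability $1-o(1)$ uniformly on $\mathcal E$. On this event $N\ge K^6$. There is also a fixed $\zeta>0$ such that each of $M^{-\delta}$, $K^{-\beta}$, $K^{\beta-1}$ and $K^{1-\alpha}$ is at most $R^{-\zeta}$.

*Step 1: restoring the full intensity.* Add to the nodes outside $B_j$ an independent Poisson process of auxiliary nodes with intensity $(1-q_j)\mu$. Link them to each other, to the outside nodes and to $S_j$ with probabilities $p$. The outside and auxiliary nodes together form a Poisson process $\mathcal Q$ of intensity $\mu$. By (1) and (3):

- the expected number of auxiliary nodes of weight at least $R/K$ is at most $CT_{j-1}(R/K)^{-\beta}=o(1)$;
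- the expected number of hubs linked to $S_j$ is at most $CM/R=o(1)$;
- with probability $1-o(1)$, $R/\log R\le\min_hr_h\le R\log R$.

We may therefore assume that there are no nodes of the first two kinds and that the third statement holds. The expectations below are still computed under the law of $\mathcal Q$.

All weights in $B_j$ are below $R<W$, so $k\ge j+2$. A *pair* $(\pi,u)$ consists of a shortest path $\pi$ from $o$ to some $v\in S_j$ and a non-hub $u\in\mathcal Q$ linked to $v$. Every path of length $j+2$ from $o$ to a hub is a pair followed by one link. Call a pair *regular* if
$$\pi\text{ is good},\qquad R/K\le w_u\le RK,\qquad V(v,u)\le Kw_vw_u .$$
Note that $1\le R/K$ and $RK<W$. Let $Z_h'$ count the regular pairs with $u$ linked to $h$. Each gives a path in $G$, since neither $u$ nor $h$ is auxiliary.

*Step 2: discarding the other pairs.* By (1), a node of weight $w$ is linked to some hub with probability at most $\min(1,Cw/R)$. Use this function as $f$ in (1), and treat separately the four ways in which a pair can fail to be regular. The expected number of non-regular pairs with $u$ linked to any hub is at most
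$$CR^{-\beta}\left[(M-M')+M\big(K^{\beta-1}+K^{-\beta}+K^{1-\alpha}\big)\right]\le CNR^{-\zeta}.$$
With probability $1-o(1)$ there are at most $NR^{-\zeta/2}$ of them. Each supplies at most one path to a given hub, so this bounds their contribution to all hubs simultaneously.

*Step 3: concentration.* Insert a hub $h$ with a given position and weight, and let $\lambda(h)$ be the mean of $Z_h'$. This count is a sum of independent marks over the Poisson nodes $u$. Each mark is at most the number of good paths, and so at most $M^\eta\le K$. Hence $\operatorname{Var}Z_h'\le K\lambda(h)$.

The expected number of regular pairs is at most $CM(R/K)^{-\beta}\le CKN$. The node $u$ of such a pair has at most $CK$ hub neighbors in expectation. Thus $\int_{w_h\ge W}\lambda(h)\,\mu(dh)\le CK^2N$.

By the Mecke formula and Chebyshev's inequality, the expected number of hubs with $|Z_h'-\lambda(h)|>N/K$ is at most
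$$\frac{K^2}{N^2}\cdot K\cdot CK^2N=\frac{CK^5}{N}=o(1).$$

*Step 4: the mean.* The nodes of a good path satisfy $V(o,\cdot)\le j^dM^2\le KR^2$, and a regular pair has $V(v,u)\le K^2R^2$. All nodes of a regular pair therefore satisfy
$$V(o,\cdot)\le 2^dK^2R^2. \tag{7}$$
Suppose $r_h\ge R/\log R$. Then $V(o,h)\ge R^{1+\kappa}/\log R$, and the choice of $\eta$ gives $|x_u|\le|x_h|/K$ for large $R$. With $r_\pm=(1\pm1/K)^dr_h$, monotonicity of $\rho$ yields
$$\rho(r_+/w_u)\le p(u,h)\le\rho(r_-/w_u).$$
Integrating over $u$ and summing over the good paths shows that $\lambda(h)$ lies between the two values
$$(1+\beta)\,M'\int_0^K\rho(t)\,dt\int_{R/K}^{RK}\rho(r_\pm/w)\,w^{-1-\beta}dw .$$

Taken over all $w>0$, the last integral equals $Jr_\pm^{-\beta}$. The range $w>RK$ contributes at most $CR^{-\beta}K^{-\beta}$. Since $\rho(t)\le I/t$, the range $w<R/K$ contributes at most $CR^{-\beta}K^{\beta-1}\log R$.

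Replacing $M'$, $\int_0^K\rho$ and $r_\pm$ by $M$, $I$ and $r_h$ causes a relative error $O(R^{-\zeta})$. Also $r_h^{-\beta}\le R^{-\beta}\log R$. It follows that
$$|\lambda(h)-AJMr_h^{-\beta}|\le CNR^{-\zeta}\log R .$$

*Step 5: conclusion.* By Steps 2–4, for every hub, both $Z_h'$ and the total number of paths of length $j+2$ to $h$ lie within $CNR^{-\zeta/2}$ of $AJMr_h^{-\beta}$.

Some hub has $r_h\le R\log R$, and its main term exceeds this error. Hence $k=j+2$ and $M=M_{k-2}$. For large $W$ the error is below $N/L$, which proves (4). The right side of (7) is eventually below $R^{1+\kappa}/L=W^{1+\beta}/L$, which proves the localized version. Since $\varepsilon$ was arbitrary, the theorem follows. ∎

**Remark.** The accuracy cannot be raised to $L=R^a$ for any fixed $a>0$. It is enough to consider small $a$. Take $y>0$ in the support of $Y$, and let $R$ run through the values with $R^{\beta+a/2}=\exp(\kappa^iy)$, $i=1,2,\dots$. With probability bounded away from zero, $R^{a/4}\le N\le R^{3a/4}$, so the right side of (4) would tend to zero.

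The main term lies in $[1/3,2/3]$ for an interval of values $r_h/R$ of length $cN^\kappa\to\infty$. By Step 1 and (3), some hub falls in this interval with probability $1-o(1)$. Since $Z_h$ is an integer, (4) fails for that hub.

## Hops Defining Regions Versus Paths Defining Regions

Now consider a finite territory. Let $\Omega\subset\mathbb R^d$ be a bounded open set of volume one, and let $G_n$ be the network induced by the nodes in $\Omega_n=n^{1/d}\Omega$. From here on, the hubs are chosen in either of two ways:

1. the $m$ nodes of largest weight, where $1\le m=o(n)$;
2. the $m$ nodes of largest degree in $G_n$, where $1\le m\le n/(\log n)^3$.

Gorman and Kulkarni ranked by degree. The following procedure differs from theirs only in its treatment of ties.

Algorithm for path count regions

1. Select the $m$ hubs.
2. Run a breadth-first search from each hub $h$, recording the hop distance and the number $\sigma(x,h)$ of shortest paths to each node $x$, as in Brandes (2001).
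3. For each node, keep the hubs at the smallest hop distance.
4. Among these, assign the node to a hub with the largest $\sigma(x,h)$.

Define the *pull* of $h$ on $x$ as $g(x,h)=w_h/|x-h|^d$, where $|x-h|$ is physical distance. The phrase "almost every node" will mean that the number of exceptions, divided by $n$, tends to zero in probability.

**Theorem 2.** *Let $L\to\infty$ with $L\le(n/m)^{o(1)}$, and call a hub near $x$ if $V(x,h)\le Ln/m$. The proportion of nodes of $G_n$ connected to a hub tends in probability to $\theta>0$. For almost every such node $x$:*

*(a) All near hubs are tied at the smallest hop distance. The Gorman–Kulkarni algorithm assigns $x$ to the physically nearest hub.*

*(b) Uniformly over near hubs $h$ and $h'$,*
$$\frac{\sigma(x,h)}{\sigma(x,h')}=\big(1+O(1/L)\big)\left(\frac{g(x,h)}{g(x,h')}\right)^{\tau-2}. \tag{8}$$

*(c) The path count algorithm assigns $x$ to the hub of greatest pull among all $m$ hubs.*

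*Proof.* Put $W_0=(n/m)^{1/(1+\beta)}$, $b=\log W_0$ and $W=W_0/b^2$. Two properties of the hubs are needed:

(i) with probability $1-o(1)$, every hub has weight at least $W$;

(ii) almost every node $x$ has a hub with $V(x,h)\le b^{10}W^{1+\beta}$.

Call a node interior if the ball of volume $W_0b^2=o(n)$ around it lies in $\Omega_n$. For each $s\in\{W,W_0b\}$, with probability $1-o(1)$, every interior node of weight at least $bs$ outranks every node of weight below $s$. This is immediate when ranking by weight. When ranking by degree, the two degrees are Poisson with means at least $cbs$ and at most $Cs$. Since $s/\log n\to\infty$ in that case, Chernoff's bound and a union bound apply.

The number of interior nodes of weight at least $bW$ is Poisson with mean $(1-o(1))mb^{1+\beta}$. It is at least $m$ with probability $1-o(1)$, which gives (i).

If $m\le b^5$, then (ii) follows from $V(x,h)\le Cn$. Suppose $m>b^5$. By Markov's inequality, with probability $1-o(1)$ fewer than $m$ nodes have weight at least $W_0b$. Every interior node of weight at least $W_0b^2$ is then a hub. The ball of volume $b^4n/m=o(n)$ around $x$ contains a node of that weight with probability $1-\exp(-b^{2-2\beta})$. For almost every $x$, all nodes in this ball are interior. This gives (ii).

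Put $L_1=Lb^{10}$. For a node $x$, define $k$, $r_h$ and $N=M_{k-2}R^{-\beta}$ in the infinite network $G$, with $x$ as origin and using all nodes of weight at least $W$. By the Mecke formula, almost every node of $G_n$ in an infinite component of $G$ has the following three properties.

- Both versions of Theorem 1 hold at $x$ with parameter $L_1^5$.
- The ball of volume $W^{1+\beta}=o(n)$ around $x$ lies in $\Omega_n$.
- Any two values $r_h\le2L_1R$ differ by at least $R/L_1^2$. By (3), the expected number of pairs violating this is $O(1/L_1)$.

Fix such a node that also satisfies (ii). By (i), no hub is fewer than $k$ hops from it in $G_n$. The number of paths of length $k$ to a hub in $G_n$ lies between the localized and unrestricted counts of Theorem 1. It therefore equals
$$N\left[AJ\,(r_h/R)^{-\beta}+O(L_1^{-5})\right]. \tag{9}$$

Every near hub has $r_h\le L_1R$, and by (ii) so does the physically nearest hub. For these hubs, (9) is positive and has relative error $O(L_1^{\beta-5})$. This proves (a) and (b).

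The hub of greatest pull is the one with the smallest $r_h$, and this value is at most $L_1R$. Every other hub has $r_h$ larger by at least $R/L_1^2$. Their main terms in the bracket of (9) are thus smaller by at least $cL_1^{-3-\beta}$, which exceeds twice the error. This proves (c).

Finally, the probability that the component of $o$ is finite and contains a weight of at least $W$ tends to zero. Nodes in finite components of $G$ can therefore be ignored. By the ergodic theorem, the nodes in infinite components make up a proportion $\theta+o(1)$. ∎

## Where Does Distance Survive?

The consequences are clearest when $m\le n^{o(1)}$, as for a fixed list of leading cities. Taking $L\ge Cm$ then makes every hub near.

*Hop distance does not separate the hubs.* By Theorem 2(a), almost every node connected to the hubs is the same number of hops from all of them. Suppose the nodes are given false coordinates, unrelated to the links. The Gorman–Kulkarni algorithm then returns, up to a vanishing proportion of nodes, the nearest-hub map of the false coordinates. In this regime, compact regions in its output are not evidence that the links are organized in the space being mapped.

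*Path counts give the classical market areas.* With hubs chosen by degree, the path count algorithm sees only the links. In the plane it assigns $x$ to the hub maximizing $w_h/|x-h|^2$. This is Reilly's rule, inverse square included, for every $\rho$ and every $\tau\in(2,3)$.

Suppose instead that a node chooses uniformly among all of its shortest paths to the hubs. By (8), it reaches $h$ with probability
$$(1+o(1))\,\frac{w_h^{\tau-2}\,|x-h|^{-d(\tau-2)}}{\sum_{h'}w_{h'}^{\tau-2}\,|x-h'|^{-d(\tau-2)}} .$$
This is a law of Huff's form. Its exponents, which are usually fitted to data, are here fixed by the dimension and the degree distribution. Table 1 compares the three rules.

*Path counts locate the nodes.* Take the $d+2$ heaviest nodes as hubs, with known weights $w_i$ and positions $n^{1/d}y_i$. For a node $x$ at the unknown position $n^{1/d}y$, compute
$$s_i=\big(w_i\,\sigma(x,h_i)^{-\kappa}\big)^{2/d}.$$
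By (8), $s_i=\xi\,|y-y_i|^2(1+O(1/L))$ for a common factor $\xi>0$.

Let $\Gamma$ be the square matrix with rows $(1,-2y_i,|y_i|^2)$. It maps $(|y|^2,y,1)$ to the vector of squared distances $|y-y_i|^2$. The $y_i$ are independent and uniform in $\Omega$, so almost surely they lie on no common sphere or hyperplane. Thus $\Gamma$ is invertible, and its law does not depend on $n$. It follows that
$$\Gamma^{-1}s=\xi\left[(|y|^2,y,1)+O_{\mathbb P}(1/L)\right].$$
Dividing by the last coordinate recovers $y$. Almost every node connected to the hubs is therefore located to within $O_{\mathbb P}(n^{1/d}/L)$, for any prescribed $L\le n^{o(1)}$.

## Conclusions

Gorman and Kulkarni's conclusion that hubs define geographic regions holds in this model, but hop distance does not reveal those regions. Once the hubs are a vanishing proportion of the nodes, a typical node is tied among all of its nearby hubs. Distance survives in the number of shortest paths, which follows an explicit gravity law. The regions defined by these counts are Reilly's market areas.

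The results have limits. They are asymptotic, and no rate is proved for the proportion of exceptional nodes. Because path lengths grow only like $\log\log n$, convergence may be slow, and nothing is claimed about the roughly 150 metropolitan areas in the original data. The proofs also assume uniformly scattered nodes, Pareto weights and $2<\tau<3$. Uneven population density and a test of equation (8) on measured networks remain open.

**Table 1. Limiting regions when nodes go to a hub at the smallest hop distance**

| Treatment of ties | Coordinates used | Number of hubs (by weight) | Limit |
|---|---|---|---|
| Physical distance | Yes | $m=o(n)$ | Physically nearest hub |
| Most shortest paths | No | $m=o(n)$ | Hub of greatest pull (Reilly) |
| Random shortest path | No | $m\le n^{o(1)}$ | Probability proportional to $g(x,h)^{\tau-2}$ (Huff) |
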